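# Essential self-adjointness of the two-electron Dirac–Coulomb Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unprojected Dirac Hamiltonian of two electrons, with Coulomb repulsion and finitely many point nuclei, is essentially self-adjoint when the pair coupling satisfies $|\kappa|<\sqrt3$ and the nuclear couplings are small. The smallness condition is uniform as $\kappa\to0$. The theorem therefore covers every two-electron atom or molecule once the fine-structure constant is small enough, and in that regime it answers a question of Jeziorski and Dereziński. For extended nuclei of arbitrary charge, we show that essential self-adjointness holds if and only if $|\kappa|\le\sqrt3$. The main tool is a Morawetz estimate for the interacting pair that is non-perturbative in the repulsion.

## 1. Introduction

Let $\alpha,\beta$ and $\alpha',\beta'$ be the Dirac matrices acting on the first and second factors of $\mathbb C^4\otimes\mathbb C^4$, and let $p_j=-i\nabla_{x_j}$. In $L^2(\mathbb R^6;\mathbb C^{16})$ we consider

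$$
H=\alpha\cdot p_1+\alpha'\cdot p_2+m(\beta+\beta')-\sum_{k=1}^K\Big(\frac{Z_k}{|x_1-a_k|}+\frac{Z_k}{|x_2-a_k|}\Big)+\frac{\kappa}{|x_1-x_2|}+U
$$

with domain $C_c^\infty(\mathbb R^6;\mathbb C^{16})$. The points $a_k\in\mathbb R^3$ are distinct and $Z_k,\kappa$ are real. The term $U$ is any bounded self-adjoint operator, for instance the potential of extended nuclei. Physically, $\kappa$ is the fine-structure constant and $Z_k$ is $\kappa$ times the atomic number.

### Previous results

The nonrelativistic analogue of $H$ is essentially self-adjoint by Kato's theorem [7]. The one-electron Dirac–Coulomb operator is essentially self-adjoint exactly when $|Z|\le\sqrt3/2$ [16].

For two Dirac electrons the question was posed by Dereziński [5], following Jeziorski. Cacciafesta, de Suzzoni and Noja [1] cite this system as the basic example of the missing many-body Dirac theory, and for that reason they restrict their own model to one electron. Two papers address the question.

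- Okaji, Kalf and Yamada [11] stated essential self-adjointness on antisymmetric functions, for one nucleus with $|Z|<\sqrt3/2$ and every $\kappa\ne0$. Deckert and Oelker [4] pointed out a gap in the proof.
- Deckert and Oelker [4] (see also [10]) treated bounded external potentials and $|\kappa|<2/\pi$. They constructed a self-adjoint extension, distinguished by finite potential energy among the extensions that split into a relative and a centre-of-mass part.

To my knowledge the second is the best established result. It does not give essential self-adjointness, and it does not allow a point nucleus.

### New results

**Theorem 1.** *For every $\kappa_*<\sqrt3$ there is $Z_*>0$ such that $H$ is essentially self-adjoint whenever $|\kappa|\le\kappa_*$ and $\max_k|Z_k|\le Z_*$. The constant $Z_*$ does not depend on $m$, on $U$, or on the number and positions of the nuclei.*

**Theorem 2.** *(a) If all $Z_k=0$ and $|\kappa|\le\sqrt3$, then $H$ is essentially self-adjoint.*

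*(b) If $|\kappa|>\sqrt3$, then $H$ is not essentially self-adjoint, whatever the $Z_k$.*

If $U$ commutes with the exchange of the electrons, both theorems also hold on antisymmetric functions. In particular, the statement of [11] is false for $|\kappa|>\sqrt3$.

Under the hypotheses of Theorem 1, $H$ generates a unique unitary dynamics. Moreover, any self-adjoint regularizations with $H_nu\to Hu$ on $C_c^\infty$ converge to $\overline H$ in the strong resolvent sense [12, Theorem VIII.25]. Thus the point-nucleus limit of finite-nucleus models exists and does not depend on how the nuclei are smeared.

**What is not proved.** The constant $Z_*$ comes partly from a compactness argument and is not computed. Theorem 2(a) covers all physical parameters for extended nuclei. For point nuclei I do not verify that $Z=2/137$ is admissible, and I do not reach the one-electron threshold $\sqrt3/2$. Absence of eigenvalues, and the case of three or more electrons, are not treated.

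### The idea of the proof

The kinetic symbol has eigenvalues $\pm|p_1|\pm|p_2|$, so it is not elliptic. A positive-energy and a negative-energy electron with large opposite momenta travel together and have almost no kinetic energy. On such states the repulsion is never a small perturbation, however small $\kappa$ is. We must show that such a pair cannot fall into a nucleus.

We keep the repulsion exact and treat the nucleus as the perturbation. Falling into the nucleus forces the total momentum $P$ to infinity. After rescaling, $P$ is close to a unit vector $e$ and the energy is close to zero. Three facts then prevent the pair from lingering near any point.

1. Where $|x_1-x_2|\gg|\kappa|$, the equation is hyperbolic with $e\cdot(x_1-x_2)$ as time. This gives an estimate that uses no information from the strongly interacting region.
2. Where $|x_1-x_2|\lesssim|\kappa|$, the interaction energy forces the pair to drift in the direction $-\operatorname{sgn}(\kappa)\,e$.
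3. The estimate in 1 controls every error made in joining the drift in 2 to a one-body Morawetz multiplier.

## 2. Notation and standard tools

Bounded perturbations do not affect essential self-adjointness, so we set $m=0$ and $U=0$. The domain of $H^*$ consists of those $u\in L^2$ for which $Hu\in L^2$ in the sense of distributions.

Inner products are antilinear in the first slot, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants in $\lesssim$ depend only on $\kappa_*$ and on fixed cutoff functions. We fix $\varphi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\varphi\le1$ and $\varphi=1$ for $|\xi|\le1$.

We use the coordinates $r=x_1-x_2$ and $y=x_2$. Their momenta are $p=-i\nabla_r=p_1$ and $P=-i\nabla_y=p_1+p_2$. The *$P$-support* of a function is the support in $P$ of its partial Fourier transform in $y$. Put

$$
A_\pm=(\alpha\pm\alpha')\cdot p,\qquad T=A_-+\alpha'\cdot P,\qquad \tilde T=A_+-\alpha'\cdot P,\qquad W=\frac\kappa{|r|},\qquad H_0=T+W.
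$$

Thus $T=\alpha\cdot p_1+\alpha'\cdot p_2$ and $\tilde T=\alpha\cdot p_1-\alpha'\cdot p_2$. The anticommutation relations give

$$
A_+A_-=0,\qquad A_+^2+A_-^2=4p^2,\qquad \tilde TT=2P\cdot p-P^2. \tag{1}
$$

We write $\|u\|_s=\|\langle p\rangle^su\|$. If $\phi$ is supported in $|r|\lesssim\ell$, where $\ell\lesssim1$, then for $0\le s\le1$

$$
\|\phi\|_{-s}\asymp\||p|^{-s}\phi\|\asymp\|(\ell^{-1}+|p|)^{-s}\phi\|. \tag{2}
$$

Indeed, $(\ell^{-1}+|p|)^{-s}\lesssim\langle p\rangle^{-s}\le|p|^{-s}$. For the remaining inequality, scale to $\ell=1$ and use $\sup_{|p|\le1}|\hat\phi|\lesssim\|\phi\|_{-s}$ together with the local integrability of $|p|^{-2s}$. In particular,

$$
\|\phi\|_{-1}\lesssim\ell^{1/2}\|\phi\|_{-1/2}\lesssim\ell\|\phi\|.
$$

Let $\Psi^k$ denote the pseudodifferential operators on $\mathbb R^3$ with matrix symbols in $S^k_{1,0}$. On $\mathbb R^6$ they act in $x_1$ at fixed $x_2$, with bounds uniform in $x_2$. Besides the usual calculus, we use three classical facts.

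**(F1) Calderón commutators** [3; 14, Ch. VII]. If $Q\in\Psi^1$ and $a$ is Lipschitz, then $\|[Q,a]\|_{L^2\to L^2}\le C_Q\|\nabla a\|_\infty$. For $G\in\Psi^0$ it follows that $[G,a]$ maps $L^2$ to $H^1$. By duality and interpolation it maps $H^{-1/2}$ to $H^{1/2}$, with norm at most $C_G\|\nabla a\|_\infty$.

**(F2) Kernel bounds** [14, Ch. VI]. Off the diagonal, the derivatives of order $j$ of the kernel of $Q\in\Psi^{-1}$ are $O(|r-r'|^{-2-j}\langle r-r'\rangle^{-1})$. Operators in $\Psi^0$ are bounded for the weighted norms $\|\langle x\rangle^{\pm1}\cdot\|$.

**(F3) Holmgren's theorem** [15, §21]. Suppose a distribution solves a homogeneous square first-order system with analytic coefficients near a point, and vanishes on one side of a hyperplane that is noncharacteristic at that point. Then it vanishes near the point.

## 3. The relative motion and the proof of Theorem 2

For $v\in L^2(\mathbb R^3)$, Hardy's inequality gives $(A_-+W)v\in H^{-1}$. No nonzero element of $H^{-1}(\mathbb R^3)$ is supported at a point. Hence an equation $(A_-+W)v=f\in L^2$ holds on $\mathbb R^3$ as soon as it holds for $r\neq0$.

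**Lemma 3.** *Let $|\kappa|\le\kappa_*<\sqrt3$. If $v\in L^2(\mathbb R^3;\mathbb C^{16})$ and $(A_-+W)v=f\in L^2$, then $\|Wv\|+\|A_-v\|\lesssim\|f\|$.*

*Proof.* We may assume $\kappa\ne0$. By applying the result to $\varphi(r/L)v$ and letting $L\to\infty$, we may also assume that $v$ has compact support.

In the chiral representation $\alpha=\sigma\oplus(-\sigma)$, the operator $A_-$ is the direct sum of the four operators $\pm(\sigma-\sigma')\cdot p$ and $\pm(\sigma+\sigma')\cdot p$ on $\mathbb C^2\otimes\mathbb C^2$. Let $\mathsf s$ be the singlet vector, and write spinors as $a\,\mathsf s+\sum_kb_k\sigma_k\mathsf s$. Since $\sigma_k'\mathsf s=-\sigma_k\mathsf s$,

$$
(\sigma-\sigma')\cdot p\,(a,b)=-2i(\operatorname{div}b,\nabla a),\qquad(\sigma+\sigma')\cdot p\,(a,b)=(0,2\operatorname{curl}b).
$$

Let $Y$ be a normalized spherical harmonic of degree $n$, and put $\Lambda=\sqrt{n(n+1)}$ and $\varrho=|r|$. Expand $a$ in the harmonics $Y$, and $b$ in the vector harmonics

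$$
Y\hat r,\qquad\Lambda^{-1}\nabla_{S^2}Y,\qquad\Lambda^{-1}\hat r\times\nabla_{S^2}Y.
$$

The last two are absent when $n=0$. On coefficients $\varrho^z(a,b_1,b_2,b_3)$, the operator $\frac12\varrho A_-$ acts as a matrix $\mathsf A(z)$. Up to sign, its value in the two cases is

$$
-i\big((z+2)b_1-\Lambda b_2,\ za,\ \Lambda a,\ 0\big),\qquad\big(0,\ -\Lambda b_3,\ -(z+1)b_3,\ (z+1)b_2-\Lambda b_1\big).
$$

In the second case $\mathsf A=0$ when $n=0$. In all other blocks $\mathsf A^3=\mu^2\mathsf A$, where respectively

$$
\mu^2=\Lambda^2+1-(z+1)^2\quad(n\ge0),\qquad\mu^2=\Lambda^2-(z+1)^2\quad(n\ge1).
$$

With $k=\kappa/2$, this gives

$$
k(\mathsf A+k)^{-1}=1-\frac{\mathsf A^2-k\mathsf A}{\mu^2-k^2}.
$$

In the strip $-\frac32\le\operatorname{Re}z\le-\frac12$ we have $\operatorname{Re}\mu^2-k^2\gtrsim1+n^2+|\operatorname{Im}z|^2$, because $k^2\le\kappa_*^2/4<3/4$. So $k(\mathsf A+k)^{-1}$ is holomorphic and bounded in the strip, uniformly in $\kappa$ and in the block. This is trivially true also when $\mathsf A=0$.

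Take the Mellin transform $\hat v(z)=\int_0^\infty v\,\varrho^{-z-1}d\varrho$. On $\operatorname{Re}z=-\frac32$ the equation reads $2(\mathsf A+k)\hat v=\widehat{\varrho f}$. Since $f\in L^2$ has compact support, $\widehat{\varrho f}$ lies in the Hardy space of the strip. Hence so does $\hat v$. The Paley–Wiener theorem and Plancherel's theorem on $\operatorname{Re}z=-\frac12$ give $\|Wv\|\lesssim\|f\|$ in each block. Sum over the blocks and use $A_-v=f-Wv$. ∎

*Proof of Theorem 2.* Consider the first type of block with $n=0$. In terms of $(\tilde a,\tilde b)=\varrho(a,b_1)\in L^2(d\varrho)$, the operator $A_-+W$ becomes the radial Dirac operator

$$
(\tilde a,\tilde b)\mapsto\mp2i\Big(\tilde b'+\frac{\tilde b}\varrho,\ \tilde a'-\frac{\tilde a}\varrho\Big)+\frac\kappa\varrho(\tilde a,\tilde b).
$$

Its zero-energy solutions are multiples of $\varrho^{\pm\sqrt{1-\kappa^2/4}}$, with a logarithm if $|\kappa|=2$. This exponent is known from formal coalescence expansions [8]. By Weyl's alternative [16], the block is essentially self-adjoint for $|\kappa|\le\sqrt3$, and is in the limit circle case at $0$ for $|\kappa|>\sqrt3$.

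(a) In all other blocks the proof of Lemma 3 still works at $|\kappa|=\sqrt3$, since there $\mathsf A=0$ or $\operatorname{Re}\mu^2\ge7/4$. So for $|\kappa|\le\sqrt3$, the number $\langle v,(A_-+W)v\rangle$ is real whenever $v$ and $(A_-+W)v$ are in $L^2$. Applying this for almost every $y$, we obtain:

$$
\text{if }u,\ H_0u\in L^2(\mathbb R^6)\text{ and }u\text{ has bounded }P\text{-support, then }\langle u,H_0u\rangle\in\mathbb R. \tag{3}
$$

If $u\in L^2$ and $H_0u=\pm iu$, then $\varphi(P/\lambda)u$ satisfies the same equation. By (3) it vanishes for every $\lambda$. Hence $u=0$.

(b) In the limit circle case the block contains a function $v$, supported in an arbitrarily small ball, with $(A_-+W)v\in L^2$ and $\operatorname{Im}\langle v,(A_-+W)v\rangle\ne0$. Put $u=\chi(\frac{x_1+x_2}2)v(r)$, where $0\neq\chi\in C_c^\infty$ is supported away from the nuclei. Then $u\in D(H^*)$ and

$$
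\operatorname{Im}\langle u,H^*u\rangle=\|\chi\|^2\operatorname{Im}\langle v,(A_-+W)v\rangle\ne0.
$$

So $H^*$ is not symmetric. In this block the two chiralities agree, the singlet part is even in $r$, and the triplet part is odd. Therefore $u$ is antisymmetric. ∎

## 4. A Morawetz estimate for the interacting pair

Let

$$
\rho=\langle x_1\rangle^{-1}+\langle x_2\rangle^{-1}.
$$

The function $1/\rho$ is globally Lipschitz. Call a bounded self-adjoint operator $B$ *tame* if $[\rho,B]=\rho B'\rho$ with $B'$ bounded; that is, if $B'=[B,1/\rho]$ is bounded. Its *tame norm* is $\|B\|+\|B'\|$. Define

$$
\mathcal E(u)=\|H_0u\|^2+\sup\big\{|\operatorname{Im}\langle Bu,H_0u\rangle|:\ B\text{ has tame norm}\le1\big\}.
$$

**Proposition 4.** *For each $\kappa_*<\sqrt3$ there are $\eta\in(0,\frac16]$ and $C$ with the following property. Let $0<|\kappa|\le\kappa_*$ and let $e\in\mathbb R^3$ be a unit vector. If $u,H_0u\in L^2$ and $u$ has $P$-support in $|P-e|\le\eta$, then*

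$$
\|\rho u\|^2\le C\,\mathcal E(u).
$$

Throughout this section $u$ is as in the proposition and $f=H_0u$. By homogeneity we assume $\mathcal E(u)\le1$. Lemma 3 shows that $Wu$, $A_-u$ and $Tu$ lie in $L^2$.

The exchange of the particles commutes with $H_0$, $P$ and $\rho$. It therefore suffices to prove $\|\langle x_1\rangle^{-1}u\|\lesssim1$.

An absolute constant $R$ is fixed in §4.1, using only $\eta\le\frac16$. The number $\eta$ is then fixed in §4.2.

### 4.1. The exterior estimate

**Lemma 5.** *There is an absolute constant $R\ge1$ such that, for every $\chi\in C_c^\infty(\{|r|>2\})$ and every $\ell\ge R|\kappa|$,*

$$
\|\chi(r/\ell)u\|_{-1/2}\le C_\chi\,\ell^{1/2}.
$$

The estimate is in the spirit of exterior resolvent bounds that ignore trapping [2]. We express the $H^{-1/2}$ norm through mollifiers, as in [6, §2.4]. The mollifiers are supported in a cone, as in [13], so that they never reach the interaction region.

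*Proof.* **Step 1: the weights.** Put

$$
\theta(r)=e\cdot r+\tfrac12|r|,\qquad g=\Big(1-\frac\ell\theta\Big)\mathbf 1_{\theta>\ell},\qquad\omega=\frac\ell{\theta^2}\,\mathbf 1_{\theta>\ell}.
$$

Then $0\le g\le1$, $\omega\le1/\ell$ and $\nabla g=\omega\nabla\theta$. Also $|\nabla\theta|\le\frac32$ and $e\cdot\nabla\theta\ge\frac12$. Hence $P\cdot\nabla g\ge\omega/4$ for $|P-e|\le\frac16$. Since $|r|\ge2\theta/3$,

$$
|W|\le\frac3{2R},\qquad|\nabla W|\le\frac9{4R}\,\omega\qquad\text{on }\{\theta>\ell\}. \tag{4}
$$

Let $\Gamma$ be the convex cone $\{z:e\cdot z\ge|z|/2\}$. If $\theta(r)>\ell$, $z\in\Gamma$ and $|z|\le2\ell$, then $\theta(r)\le\theta(r+z)\le4\theta(r)$. Therefore

$$
\omega(r+z)\le\omega(r)\le16\,\omega(r+z). \tag{5}
$$

Fix a smooth $k\ge0$ of integral one, supported in $\Gamma\cap\{|z|<1\}$. Let $t_0=\min(\ell,1)$. For $0<t\le t_0$ define

$$
K_tu(r,y)=\int k(z)\,u(r+tz,y)\,dz,\qquad v_t=K_tu,\qquad\mathcal N^2=\int_0^{t_0}\|\omega^{1/2}v_t\|^2dt<\infty.
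$$

**Step 2: comparison of mollifiers.** Suppose the operators $\Phi_t$ have kernels supported where $r'-r\in\Gamma$ and $|r'-r|\le t$, and that

$$
|\Phi_t(r,r')|+t|\nabla_{r'}\Phi_t(r,r')|\le t^{-3}\omega(r)^{1/2}.
$$

We claim that

$$
\int_0^{t_0}\|\Phi_tu\|^2dt\le C\mathcal N^2. \tag{6}
$$

Write $K^{(j)}=K_{2^{-j}t}$. Telescoping the squares gives

$$
u=K^{(0)}v_t+\sum_{j\ge0}\big(K^{(j+1)}-K^{(j)}\big)\big(v_{2^{-j-1}t}+v_{2^{-j}t}\big).
$$

By the gradient bound, the kernel of $\Phi_t(K^{(j+1)}-K^{(j)})$ is at most $2^{-j}t^{-3}\omega(r)^{1/2}$ in size. It is supported where $r'-r\in\Gamma$ and $|r'-r|\le2t$. The kernel of $\Phi_tK^{(0)}$ obeys the same bounds with $j=0$. So (5) and Young's inequality give

$$
\|\Phi_tu\|\le C\sum_{j\ge0}2^{-j}\|\omega^{1/2}v_{2^{-j}t}\|.
$$

The $L^2(0,t_0)$ norm of $t\mapsto\|\omega^{1/2}v_{2^{-j}t}\|$ is at most $2^{j/2}\mathcal N$. This proves (6).

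**Step 3: the energy identity.** All derivatives of $v_t$ lie in $L^2$. Apply $\tilde TK_t$ to $H_0u=f$ and use (1). For $r\ne0$,

$$
(2P\cdot p-P^2)v_t+\tilde TWv_t=\tilde T[W,K_t]u+\tilde TK_tf.
$$

Pair with $gv_t$ and take imaginary parts:

$$
\langle v_t,P\cdot\nabla g\,v_t\rangle=\tfrac12\big\langle v_t,(\alpha+\alpha')\cdot(g\nabla W-W\nabla g)v_t\big\rangle+\operatorname{Im}\langle gv_t,\tilde T[W,K_t]u\rangle+\operatorname{Im}\langle gv_t,\tilde TK_tf\rangle.
$$

We integrate over $0<t<t_0$. All constants in this step are absolute. The left side is at least $\mathcal N^2/4$. By (4), the first term on the right contributes at most $C\mathcal N^2/R$.

For the second term, the kernel of $[W,K_t]$ is

$$
(W(r)-W(r'))\,t^{-3}k\big((r'-r)/t\big).
$$

If $\theta(r)>\ell$ and $(r,r')$ is in its support, then (4) and (5) give $|\nabla W|\le C\omega(r)/R$ on the segment from $r$ to $r'$. Hence, for $|a|\le1$, the operators

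$$
C^{-1}R\,\mathbf 1_{\theta>\ell}\,\omega^{-1/2}\,\partial_r^a[W,K_t]
$$

satisfy the hypothesis of Step 2. Since $|P|\le2$ on the $P$-support of $u$, the second term also contributes at most $C\mathcal N^2/R$.

In the third term write $\tilde Tg=\frac12\{\tilde T,g\}+\frac12[\tilde T,g]$. The commutator is multiplication by a matrix of size $O(\omega)$. It contributes at most $C\mathcal N(t_0/\ell)^{1/2}\|f\|\le C\mathcal N$. The anticommutator contributes $\operatorname{Im}\langle Bu,f\rangle$, where

$$
B=\frac12\int_0^{t_0}K_t^*\{\tilde T,g\}K_t\,dt.
$$

In this formula we replace $P$ by $P\varphi(P/2)$, which does not change $Bu$.

We check that $B$ is tame. Let $\Omega=t_0^{-1}+|p|$. Since $|\nabla g|\le C/t_0$, multiplication by $g$ is uniformly bounded on $L^2$ and on $D(\Omega)$, hence on $D(\Omega^{1/2})$. Therefore

$$
|\langle u',Bu''\rangle|\le C\int_0^{t_0}\|\Omega^{1/2}K_tu'\|\,\|\Omega^{1/2}K_tu''\|\,dt\le C\|u'\|\|u''\|,
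$$

because $\int_0^{t_0}(t_0^{-1}+|p|)|\hat k(tp)|^2dt\le C$. Since $1/\rho$ is Lipschitz, the convolution kernels give

$$
\|[K_t,1/\rho]\|\le Ct,\qquad\|\tilde TK_t\|\le C/t,\qquad\|[\tilde TK_t,1/\rho]\|\le C,
$$

and the same bounds hold for the adjoints. By the Leibniz rule, the integrand of $[B,1/\rho]$ is uniformly bounded. So $B$ has tame norm at most $C$, and $|\operatorname{Im}\langle Bu,f\rangle|\le C$.

Altogether, $\frac14\mathcal N^2\le C\mathcal N^2/R+C\mathcal N+C$. We fix $R$ large and obtain $\mathcal N\le C$.

**Step 4: conclusion.** Let $\chi\in C_c^\infty(\{\theta>1\})$ and $\chi_\ell=\chi(r/\ell)$. For a small constant $c=c_\chi$, we have $\omega\ge c/\ell$ within distance $c\ell$ of $\operatorname{supp}\chi_\ell$. So Step 2 applies to a constant multiple of $\ell^{-1/2}\mathbf 1_{t\le ct_0}K_t\chi_\ell$. Since $|\hat k|$ is bounded below near $0$,

$$
\|\Omega^{-1/2}\chi_\ell u\|^2\le C_\chi\int_0^{ct_0}\|K_t\chi_\ell u\|^2dt\le C_\chi\ell.
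$$

This is the desired bound: directly if $\ell\ge1$, and by (2) if $\ell<1$.

Now repeat the proof with $-e$ in place of $e$ in the definitions of $\theta$ and $\Gamma$. Only the sign of $P\cdot\nabla g$ changes, and every error was bounded in absolute value. The two sets $\{\pm e\cdot r+|r|/2>1\}$ cover $\{|r|>2\}$, so a partition of unity completes the proof. ∎

From now on let $\ell_0=R|\kappa|$, and note that $\ell_0\lesssim1$. Let $\psi$ and $\zeta$ be fixed smooth nonnegative functions of $r/\ell_0$ such that

$$
\psi^2+\zeta^2=1,\qquad\psi=0\ \text{ for }|r|\le3\ell_0,\qquad\zeta=0\ \text{ for }|r|\ge4\ell_0.
$$

For $\xi\in\{\psi,\zeta\}$ put

$$
\phi_\xi=[H_0,\xi]u=[A_-,\xi]u=-i(\alpha-\alpha')\cdot\nabla\xi\,u.
$$

Because $A_+A_-=0$,

$$
A_+\phi_\xi=-[A_+,\xi]A_-u=i(\alpha+\alpha')\cdot\nabla\xi\,(f-Wu-\alpha'\cdot Pu).
$$

Both $\nabla\xi$ and $W\nabla\xi$ have the form $\pm\ell_0^{-1}\chi(r/\ell_0)$, with fixed $\chi$ supported in $3\le|r|\le4$. Lemma 5 and (2) therefore give

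$$
\|\phi_\xi\|_{-1/2}+\|A_+\phi_\xi\|_{-1/2}\lesssim\ell_0^{-1/2},\qquad\||p|^{-1}\phi_\xi\|+\||p|^{-1}A_+\phi_\xi\|\lesssim1. \tag{7}
$$

### 4.2. A tightly interacting pair drifts

Let $s=\operatorname{sgn}\kappa$, and consider $h=A_-+W+\alpha'\cdot e$ on $\mathbb R^3$.

**Lemma 6.** *There is $C_1=C_1(\kappa_*)$ with the following property. Let $v\in L^2(\mathbb R^3)$ be supported in $|r|\le4\ell_0$. Suppose $hv=f_0+\phi$, where $f_0,\phi\in L^2$ and $\phi$ is supported in $3\ell_0\le|r|\le4\ell_0$. Then*

$$
\frac1{8R}\|v\|^2\le-s\langle v,\alpha'\cdot e\,v\rangle+C_1\big(\|f_0\|^2+\||p|^{-1}\phi\|^2+\||p|^{-1}A_+\phi\|^2\big).
$$

*Proof.* By rotation invariance we may keep $e$ fixed. Suppose the lemma fails. Then there are couplings $\kappa_n$ of one sign $s$, and data $v_n,f_n,\phi_n$, such that $\|v_n\|=1$, the three error terms tend to zero, and

$$
-s\langle v_n,\alpha'\cdot e\,v_n\rangle\le\frac1{8R}. \tag{8}
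$$

We may assume that $\ell_n=R|\kappa_n|$ converges to some $\ell_\infty\ge0$.

*Removing $\phi_n$.* By (1), $\Pi=A_-^2/4p^2$ is an orthogonal projection, and $1-\Pi=A_+^2/4p^2$. Put $q_n=(4p^2)^{-1}A_-\phi_n$. Then $A_-q_n=\Pi\phi_n$, and both $q_n$ and $(1-\Pi)\phi_n$ tend to zero in $L^2$.

The function $q_n$ is harmonic in $|r|<3\ell_n$. The mean value property thus gives $\|Wq_n\|\lesssim\|q_n\|$. Hence $w_n=v_n-q_n$ satisfies

$$
hw_n=f_n+(1-\Pi)\phi_n-(W+\alpha'\cdot e)q_n\longrightarrow0\quad\text{in }L^2.
$$

By Lemma 3, $A_-w_n$ and $Ww_n$ are bounded in $L^2$.

Now rescale $r$ by $\ell_n$, preserving $L^2$ norms and keeping the same names. Then $v_n$ is supported in $|r|\le4$, the sequence $\ell_n^{-1}A_-w_n$ is bounded, and

$$
\big(\ell_n^{-1}A_-+\alpha'\cdot e+W_*\big)w_n\to0,\qquad W_*=\frac s{R|r|}. \tag{9}
$$

Along a subsequence, $v_n$ and $w_n$ converge weakly to the same function $v$, supported in $|r|\le4$.

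*The weak limit vanishes.* Apply $A_+-\ell_n\alpha'\cdot e$ to (9), use (1), and pass to the limit in distributions. For $r\neq0$ we get

$$
(2e\cdot p-\ell_\infty)v+(A_+-\ell_\infty\alpha'\cdot e)W_*v=0.
$$

This system has analytic coefficients. At a unit covector $\nu$, its principal symbol has the eigenvalues $2e\cdot\nu$ and $2e\cdot\nu\pm2W_*$.

Choose $\nu$ with $0<|e\cdot\nu|<1/(4R)$. Then $\pm\nu$ is noncharacteristic throughout $0<|r|\le4$, since $|W_*|\ge1/(4R)$ there. If $\nu\cdot r$ or $-\nu\cdot r$ had a positive maximum on $\operatorname{supp}v$, then (F3) would give a contradiction at a maximizing point. So $v$ is supported in a plane. Since $v\in L^2$, it is zero.

*The kinetic term vanishes.* The $v_n$ have a common compact support and converge weakly to zero. Therefore $\|\mathbf 1_{|p|\le N}w_n\|\to0$ for each $N$. Moreover, $2\||p|\Pi w_n\|=\|A_-w_n\|$ is bounded. These two facts imply $\Pi w_n\to0$ in $L^2$. Consequently

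$$
\langle w_n,\ell_n^{-1}A_-w_n\rangle=\langle\Pi w_n,\ell_n^{-1}A_-w_n\rangle\to0.
$$

Pairing (9) with $w_n$ now gives

$$
-s\langle w_n,\alpha'\cdot e\,w_n\rangle=\langle w_n,|W_*|w_n\rangle+o(1)\ge\frac1{4R}+o(1).
$$

Since $w_n-v_n\to0$, this contradicts (8). ∎

Define

$$
\gamma(y)=\langle\eta\,e\cdot y\rangle^{-1},\qquad F(y)=-s\,\eta^{-1}\arctan(\eta\,e\cdot y).
$$

Then $i[T,F]=-s\gamma^2\,\alpha'\cdot e$. For almost every $y$, Lemma 6 applies to $\zeta u(\cdot,y)$, because

$$
h\zeta u=\big(\zeta f-\alpha'\cdot(P-e)\zeta u\big)+\phi_\zeta.
$$

On the $P$-support of $u$, the operator $P-e$ equals $\eta$ times convolution with a modulated Schwartz kernel at scale $1/\eta$. Also $\gamma(y)\le(1+\eta|y-y'|)\gamma(y')$. Hence

$$
\|\gamma\,\alpha'\cdot(P-e)\zeta u\|\le C_0\eta\|\gamma\zeta u\|,
$$

with an absolute constant $C_0$.

Fix $\eta\le\frac16$ so that $2C_1C_0^2\eta^2\le1/(16R)$. Multiply the inequality of Lemma 6 by $\gamma^2$, integrate in $y$, and use (7). Since $\langle x_1\rangle^{-1}\lesssim\gamma$ on $\operatorname{supp}\zeta$, we obtain

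$$
I_{\rm in}:=\langle\zeta u,i[T,F]\zeta u\rangle\ge c\,\|\langle x_1\rangle^{-1}\zeta u\|^2-C. \tag{10}
$$

### 4.3. The one-body multiplier

Put $w=\psi u$ and $\phi=\phi_\psi$, so that

$$
H_0w=\psi f+\phi. \tag{11}
$$

Call a function *exterior* if it is an $L^2$-convergent sum $\sum_Lv_L$, over $L=\ell_0,2\ell_0,4\ell_0,\dots$, with

$$
\operatorname{supp}v_L\subset\{3L\le|r|\le8L\},\qquad\|v_L\|_{-1/2}\lesssim L^{1/2}.
$$

By telescoping, $\psi=\sum_L\chi(r/L)$ for a fixed $\chi$ supported in $3\le|r|\le8$. Lemma 5 then shows that $w$, $Ww$ and $\alpha'\cdot Pw$ are exterior. It also gives

$$
\||r|^{-1}w\|_{-1/2}\lesssim\sum_LL^{-1/2}\lesssim\ell_0^{-1/2}. \tag{12}
$$

We use a multiplier of Morawetz type [9]. Let

$$
\Theta(x)=\int_1^\infty\big(\sqrt{t^2+|x|^2}-t\big)\frac{dt}{t^2}.
$$

All derivatives of $\Theta$ of positive order are bounded. In $\mathbb R^3$, the Hessian of $\sqrt{t^2+|x|^2}$ is at least $t^2(t^2+|x|^2)^{-3/2}$, and its bi-Laplacian is $-15t^4(t^2+|x|^2)^{-7/2}$. Hence $\Theta''\gtrsim\langle x\rangle^{-2}$ and $\Delta^2\Theta\le0$. Set

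$$
J=\langle p\rangle^{-1},\qquad M=\nabla\Theta(x_1)\cdot p+p\cdot\nabla\Theta(x_1),\qquad G=J\{\alpha\cdot p,M\}J\in\Psi^0.
$$

The operator $G$ is self-adjoint and commutes with $\alpha'\cdot p_2$. Therefore

$$
i[T,G]=i[\alpha\cdot p,G]=J\,i[p^2,M]\,J=J\big(4p\cdot\Theta''p-\Delta^2\Theta\big)J\in\Psi^0. \tag{13}
$$

It follows that

$$
I_{\rm out}:=\langle w,i[T,G]w\rangle\gtrsim\|\langle x_1\rangle^{-1}pJw\|^2.
$$

To control low frequencies we use the equation. By (7), (11) and (12), $\|JTw\|\lesssim1$. Also

$$
\alpha'\cdot P\,Jw=JTw-A_-Jw.
$$

On the $P$-support of $w$, the matrix $\alpha'\cdot P$ is inverted by a smooth compactly supported function of $P$. That multiplier is bounded for the norm $\|\langle x_1\rangle^{-1}\cdot\|$. Hence

$$
\|\langle x_1\rangle^{-1}Jw\|\lesssim1+\|\langle x_1\rangle^{-1}pJw\|.
$$

Finally, $w=J(Jw)+pJ\cdot(pJw)$. The weighted boundedness in (F2) now gives

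$$
I_{\rm out}\ge c\,\|\langle x_1\rangle^{-1}\psi u\|^2-C. \tag{14}
$$

### 4.4. Joining the two multipliers

By (10) and (14), Proposition 4 will follow from $I_{\rm in}+I_{\rm out}\lesssim1$. We need one more estimate.

**Lemma 7.** *If $Q\in\Psi^{-1}$, $v$ is exterior, and $\phi_*\in\{\phi,A_+\phi\}$, then $|\langle v,Q\phi_*\rangle|\le C_Q$.*

*Proof.* It suffices to show that

$$
|\langle v_L,Q\phi_*\rangle|\le C_Q\,\frac{\ell_0}L\,\|v_L\|_{-1/2}\|\phi_*\|_{-1/2}. \tag{15}
$$

Indeed, by (7) the right side is $O((\ell_0/L)^{1/2})$, which is summable over $L$. By the Cauchy–Schwarz inequality we may fix $y$.

For $L\le4\ell_0$, (15) is the boundedness of $Q:H^{-1/2}\to H^{1/2}$.

For $L\ge8\ell_0$, multiply the kernel of $Q$ by cutoffs to $2L\le|r|\le9L$ and $|r'|\le5\ell_0$, equal to one on the two supports. By (F2), the resulting kernel $\mathsf k$ satisfies

$$
\|\partial_r^a\partial_{r'}^b\mathsf k\|_{L^2}\lesssim L^{-1/2-|a|}\langle L\rangle^{-1}\ell_0^{3/2-|b|},\qquad|a|,|b|\le1.
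$$

Its $L^2$ norm is thus $O(L^{-1/2}\ell_0^{3/2})$, and its $H^1\otimes H^1$ norm is $O(L^{-3/2}\ell_0^{1/2})$. Its $H^{1/2}\otimes H^{1/2}$ norm is at most the geometric mean of these, which is $O(\ell_0/L)$. This proves (15). ∎

*End of the proof of Proposition 4.* Put $B=G-F$. Since $u,w\in D(T)\cap D(W)$,

$$
2\operatorname{Im}\langle Fu,f\rangle=\langle u,i[T,F]u\rangle,
$$

$$
2\operatorname{Im}\langle Bw,H_0w\rangle=I_{\rm out}-\langle w,i[T,F]w\rangle+2\operatorname{Im}\langle Gw,Ww\rangle.
$$

Add these identities, and use (11) and $\psi^2+\zeta^2=1$:

$$
I_{\rm in}+I_{\rm out}=2\operatorname{Im}\langle(\zeta^2F+\psi G\psi)u,f\rangle-2\operatorname{Im}\langle Gw,Ww\rangle+2\operatorname{Im}\langle Bw,\phi\rangle.
$$

We show that each term on the right is $O(1)$.

*First term.* By (F1), $\zeta^2F+\psi G\psi$ has tame norm $O(1)$. Now use $\mathcal E(u)\le1$.

*Second term.* Put $w'=w/|r|$. By (F1) and (12),

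$$
2|\operatorname{Im}\langle Gw,Ww\rangle|=|\kappa|\,\big|\langle w',[G,|r|]w'\rangle\big|\lesssim|\kappa|\,\|w'\|_{-1/2}^2\lesssim\frac{|\kappa|}{\ell_0}\le1.
$$

*Third term.* By (1) we can write $\phi=A_-q+q'$, where

$$
q=(1+4p^2)^{-1}A_-\phi,\qquad q'=(1+4p^2)^{-1}\big(\phi+A_+(A_+\phi)\big).
$$

Here $q\in H^1_r$, and (7) gives $\|q\|+\|q'\|\lesssim1$. Both $q$ and $q'$ are obtained by applying operators in $\Psi^{-1}$ to $\phi$ and $A_+\phi$. By (13),

$$
[A_-,B]=[\alpha\cdot p,G]-\alpha'\cdot[p,G]\in\Psi^0.
$$

Equation (11) reads $A_-w=\psi f-Ww-\alpha'\cdot Pw+A_-q+q'$. Hence

$$
\begin{aligned}
\langle Bw,\phi\rangle={}&\langle Bw,q'\rangle+\langle[A_-,B]w,q\rangle-\langle B(Ww+\alpha'\cdot Pw),q\rangle\\
&+\langle B(\psi f+q'),q\rangle+\langle BA_-q,q\rangle.
\end{aligned}
$$

The three terms on the first line are $O(1)$ by Lemma 7. The fourth is $O(1)$ by the Cauchy–Schwarz inequality. The imaginary part of the last is at most $\frac12\|[A_-,B]\|\|q\|^2\lesssim1$ in absolute value. This proves Proposition 4. ∎

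## 5. Proof of Theorem 1

### 5.1. The nuclear potential at one scale of total momentum

Let $V=|x_1|^{-1}+|x_2|^{-1}$ and $\rho_\mu(x)=\rho(\mu x)$. Decompose $u\in L^2$ as $u=\sum_\nu u_\nu$ over $\nu=1,2,4,\dots$, where

$$
u_1=\varphi(P)u,\qquad u_\nu=\big(\varphi(P/\nu)-\varphi(2P/\nu)\big)u\quad(\nu\ge2).
$$

For dyadic $\nu$ and real $\mu\ge1$ define

$$
c_\nu=\nu^{1/2}\|\rho_\nu u_\nu\|,\qquad\tilde c_\mu=\sum_\nu\min\Big\{\Big(\frac\nu\mu\Big)^{1/2},\frac\mu\nu\Big\}\,c_\nu.
$$

The sum converges because $c_\nu\le2\nu^{1/2}\|u\|$.

**Lemma 8.** *Let $b\in C_c^\infty(\{|P|\le2\})$, $\mu\ge1$ and $b_\mu=b(P/\mu)$. Then there is $g\in L^2$ with*

$$
b_\mu Vu=\mu\rho_\mu b_\mu u+\mu^{1/2}\rho_\mu g,\qquad\|g\|+\mu^{1/2}\|\rho_\mu b_\mu u\|\le C_b\,\tilde c_\mu.
$$

*Proof.* Treat the two terms of $V$ separately. Fix $r$ and use $x=x_j$ as the variable, so that $P=-i\nabla_x$. Dilate by $\mu$, put $n=\nu/\mu$, and let $v$ be the dilated $u_\nu$. It suffices to prove

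$$
\big\|\langle x\rangle\big(b(P)|x|^{-1}-\langle x\rangle^{-1}b(P)\big)v\big\|+\|\langle x\rangle^{-1}b(P)v\|\le C_b\min(n,n^{-1/2})\,\|\langle nx\rangle^{-1}v\|. \tag{16}
$$

The lemma then follows by integrating in $r$, undoing the dilation, and summing over $\nu$. The summation is legitimate because $b(P)|x|^{-1}$ is bounded on $L^2$, by Hardy's inequality.

Suppose $n\le8$. We have $\langle x\rangle(|x|^{-1}-\langle x\rangle^{-1})\le|x|^{-1}$. The operator $\langle x\rangle[b(P),\langle x\rangle^{-1}]\langle x\rangle=[\langle x\rangle,b(P)]$ is bounded. So the left side of (16) is at most $C_b\||x|^{-1}v\|$.

Since $v$ has frequencies $|P|\le2n$, it is reproduced by convolution with a Schwartz kernel at scale $1/n$. This gives $\sup_{|x|\le1/n}|v|\lesssim n^{3/2}\|\langle nx\rangle^{-1}v\|$. Hence $\||x|^{-1}v\|\lesssim n\|\langle nx\rangle^{-1}v\|$, as required.

Suppose $n>8$. Then $v$ has frequencies $n/2\le|P|\le2n$, and $b(P)v=0$. Only the frequencies of $|x|^{-1}$ between $n/4$ and $3n$ contribute to $b(P)(|x|^{-1}v)$. We may therefore replace $|x|^{-1}$ by $n\Phi(nx)$, for a fixed Schwartz function $\Phi$. The Young and Cauchy–Schwarz inequalities bound the left side of (16) by

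$$
C_b\|\langle x\rangle\,n\Phi(nx)v\|_{L^1}\le C_b\,n^{-1/2}\|\langle nx\rangle^{-1}v\|.\qquad∎
$$

### 5.2. One nucleus

We take $Z_*<1/2$. By Hardy's inequality and the Kato–Rellich theorem, the one-electron operators are essentially self-adjoint. So are their tensor sums [12, Theorem VIII.33]. This settles the case $\kappa=0$.

Now let $0<|\kappa|\le\kappa_*$ and $|Z|\le Z_*$. Suppose that $u\in L^2$ and

$$
(H_0-ZV)u=zu,\qquad z=\pm i.
$$

We must show that $u=0$. Since $H_0$ commutes with $P$, Lemma 8 shows that $v=b_\mu u$ satisfies

$$
H_0v=zv+Z\mu\rho_\mu v+Z\mu^{1/2}\rho_\mu g,\qquad\|g\|+\mu^{1/2}\|\rho_\mu v\|\le C_b\tilde c_\mu. \tag{17}
$$

**Step 1: the sequence $(c_\nu)$ is square summable.** Suppose $b$ is supported in $|P-e|\le\eta$ for some unit vector $e$. Let $v^\sharp(x)=\mu^{-3}v(x/\mu)$, and define $g^\sharp$ in the same way. Then

$$
H_0v^\sharp=\mu^{-1}zv^\sharp+Z\rho v^\sharp+Z\mu^{-1/2}\rho g^\sharp.
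$$

If $B$ has tame norm at most one, the identity $[\rho,B]=\rho B'\rho$ gives

$$
|\operatorname{Im}\langle Bv^\sharp,\rho v^\sharp\rangle|\le\tfrac12\|\rho v^\sharp\|^2,\qquad\|\rho Bv^\sharp\|\le2\|\rho v^\sharp\|.
$$

Thus the long-range term $Z\rho$ costs only the short-range weight $\rho^2$. Together with (17), this yields $\mathcal E(v^\sharp)\lesssim\mu^{-1}(\|v\|^2+|Z|\tilde c_\mu^2)$. Proposition 4 gives

$$
\mu\|\rho_\mu v\|^2\lesssim\|v\|^2+|Z|\,\tilde c_\mu^2. \tag{18}
$$

Cover $\{\frac12\le|P|\le2\}$ by finitely many balls $|P-P_j|<\eta|P_j|$ centred in that shell, and choose a subordinate partition of unity. For $\nu\ge2$, this writes $u_\nu$ as a fixed finite sum of functions $v=b_j(P/\mu_j)u$. Here $\mu_j=\nu|P_j|\ge1$, each $b_j$ is as above, and $\|v\|\le\|u_\nu\|$.

Since $\mu_j\asymp\nu$, inequality (18) implies

$$
c_\nu\le C\|u_\nu\|+C|Z|^{1/2}\,\tilde c_\nu. \tag{19}
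$$

This is trivially true for $\nu=1$ as well. The constant depends only on $\kappa_*$.

The map $\mathsf K:c\mapsto\tilde c$ has a positive kernel. It is bounded on $\ell^2$, and also on the space $X$ of sequences with $\sup_\nu\nu^{-1/2}|c_\nu|<\infty$. Choose $Z_*$ so small that $\mathsf L=CZ_*^{1/2}\mathsf K$ has norm at most $\frac12$ on both spaces.

Let $d_\nu=C\|u_\nu\|$, so that $d\in\ell^2$. Iterating (19) gives

$$
c\le\sum_{j<n}\mathsf L^jd+\mathsf L^nc.
$$

We know a priori that $c\in X$, so the last term tends to zero componentwise. Hence $c\in\ell^2$. Then $\tilde c\in\ell^2$ too, and in particular $\tilde c_\nu\to0$.

**Step 2: no flux escapes to infinite momentum.** Apply (17) with $b=\varphi$ and dyadic $\mu=\nu$, so that $v=\varphi(P/\nu)u$. By (3), $\langle v,H_0v\rangle$ is real. Pair (17) with $v$ and take imaginary parts:

$$
\|\varphi(P/\nu)u\|^2\le|Z|\,\nu^{1/2}\|\rho_\nu v\|\,\|g\|\lesssim\tilde c_\nu^2\longrightarrow0.
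$$

Thus $u=0$. Both deficiency spaces are trivial, and $H_0-ZV$ is essentially self-adjoint.

### 5.3. Several nuclei

Choose $\chi_1,\dots,\chi_K\in C_c^\infty(\mathbb R^3)$ with disjoint supports and with $\chi_k=1$ near $a_k$. Put $\chi_0=1-\sum_k\chi_k$.

Let $u\in D(H^*)$. Then each $u_{kl}=\chi_k(x_1)\chi_l(x_2)u$ lies in $D(H^*)$. Take a smooth cutoff $\tilde\chi_{kl}$ with bounded gradient, equal to one on the support of $\chi_k\otimes\chi_l$ and supported in a small uniform neighbourhood of it.

On $\operatorname{supp}\tilde\chi_{kl}$, the operator $H$ differs by a bounded function from an essentially self-adjoint model $H_{kl}$:

- If $k,l\ge1$ and $k\ne l$, take the tensor sum $T-Z_k/|x_1-a_k|-Z_l/|x_2-a_l|$.
- Otherwise at most one nucleus is involved. Take the corresponding translate of the operator of §5.2, with $Z=0$ if $k=l=0$.

Since $u_{kl}\in D(H_{kl}^*)$, there are $w_n\in C_c^\infty$ converging to $u_{kl}$ in the graph norm of $H_{kl}$. Then $\tilde\chi_{kl}w_n\to u_{kl}$ in the graph norm of $H$. Summing over $k$ and $l$ gives $u\in D(\overline H)$. Hence $H^*=\overline H$, and Theorem 1 is proved. ∎
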